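# Planar graphs with Δ ≥ 11 are Δ-edge-choosable, and a stronger form of Bonamy's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple. We write $\Delta$ for the maximum degree and $\chi'_\ell$ for the list chromatic index. Vizing conjectured that $\chi'_\ell\le\Delta+1$, and the List Edge Colouring Conjecture asserts that $\chi'_\ell=\chi'$. To my knowledge, the best results for arbitrary planar graphs of large maximum degree are:

- $\chi'_\ell\le\Delta+1$ if $\Delta\ge9$ (Borodin [4], with a short proof by Cohen and Havet [6]).
- $\chi'_\ell\le9$ if $\Delta\le8$, and hence $\chi'_\ell\le\Delta+1$ if $\Delta\ge8$ (Bonamy [3]).
- $\chi'_\ell=\Delta$ if $\Delta\ge12$ (Borodin, Kostochka and Woodall [5], 1997).

Below 12, equality has been proved under extra hypotheses, such as forbidding certain cycles (see e.g. [11]). Bonamy [3] proposed improving the threshold 12.

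Call a graph **sparse** if every set of $n\ge2$ vertices spans at most $3n-4$ edges. Planar, $K_5$-minor-free, $K_{3,3}$-minor-free and 3-degenerate graphs are all sparse.

**Theorem 1.** Every sparse graph $G$ with $\Delta\le8$ contains a linear forest $F$ (a union of vertex-disjoint paths) such that $G$ can be properly edge-coloured from any lists of size 9 on $F$ and size **8** on all other edges.

**Theorem 2.** Let $G$ be sparse.

- **(a)** If $K\ge11$ and $\Delta\le K$, then $\chi'_\ell(G)\le K$.
- **(b)** If $\Delta\le9$, then $\chi'_\ell(G)\le10$.

**Corollary 3.** Every sparse graph, and in particular every planar graph, satisfies $\chi'_\ell\le\Delta+1$ if $\Delta\ge8$, and $\chi'_\ell=\Delta$ if $\Delta\ge11$.

All these bounds are proved in the Alon–Tarsi sense, so they also hold for online list colouring (paintability).

**What is new.** Theorem 1 strengthens Bonamy's theorem in three ways: the lists are shorter outside a linear forest, the class of graphs is larger, and the lists may be revealed online. Theorem 2(a) lowers the Borodin–Kostochka–Woodall threshold from 12 to 11, which proves the List Edge Colouring Conjecture for all planar graphs with $\Delta=11$. I do not settle Vizing's list conjecture for planar graphs with $\Delta\in\{5,6,7\}$.

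The proofs use the polynomial method [1, 2] and no discharging. Expanding the polynomial of a line graph vertex by vertex is a known technique [7, 8]. The new ingredients are a balanced vertex order (Lemma 5) and two systems of labels for which the expansion has no cancellation.

## 2. Tools

We use König's theorem: a bipartite multigraph of maximum degree at most $r$ has a proper $r$-edge-colouring.

### Labellings

Order the edges of $G$, let $E(v)$ be the set of edges at $v$, and put
$$P_G=\prod_{v}\ \prod_{\substack{e,e'\in E(v)\\ e<e'}}(z_e-z_{e'}).$$
For $f:E(G)\to\mathbb N$, call $G$ **$f$-AT** if some monomial with nonzero coefficient in $P_G$ divides $\prod_e z_e^{f(e)-1}$. In that case $G$ is edge-colourable from any lists of sizes $f(e)$ (Alon and Tarsi [1, 2]), even online (Schauz [10]).

Give each vertex $v$ an ordered set $S_v$ of $d(v)$ power series in $\mathbb R[[z]]$, called **labels**. Give each edge $e$ a polynomial $g_e$. A **labelling** chooses a bijection $E(v)\to S_v$ at every vertex, and its **sign** is the product of the signs of these bijections. If the ends of $e$ receive labels $a$ and $b$, the **weight** of $e$ is the coefficient
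$$[z^{f(e)-1}]\ g_e(z)\,a(z)\,b(z).$$
The **value** of a labelling is its sign times the product of the edge weights.

**Lemma 4.** If the values of all labellings have nonzero sum, then $G$ is $f$-AT.

*Proof.* The sum is the coefficient of $\prod_e z_e^{f(e)-1}$ in
$$\prod_e g_e(z_e)\ \prod_v\det\big(a(z_e)\big)_{e\in E(v),\,a\in S_v}.$$
Each determinant is antisymmetric in its variables, so it is divisible by their Vandermonde product. The series is therefore a multiple of $P_G$, and each of its monomials is divisible by a monomial of $P_G$. ∎

We will compare labellings of an oriented graph using two observations.

**(O)** An orientation with the same in-degrees as an acyclic orientation is equal to it. Indeed, the reversed arcs decompose into directed cycles.

**(S)** Suppose one labelling is obtained from another by disjoint transpositions, each exchanging the tail labels of two arcs or the head labels of two arcs. If every changed arc changes at both ends, then the two labellings have the same sign. Indeed, there are equally many transpositions of the two kinds.

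### A balanced order

Given an orientation and a linear order of the vertices, an arc is **forward** if its tail precedes its head, and **backward** otherwise.

**Lemma 5.** Let $k\ge3$, and let $G$ be sparse with $\Delta\le k+5$. Then $G$ has an orientation and a vertex order in which every vertex has

- out-degree at most 3 and in-degree at most $k+2$;
- at most $k$ forward in-arcs and at most 3 backward in-arcs.

*Proof.* Every nonempty vertex set $X$ spans fewer than $3|X|$ edges. So, in any orientation, some vertex of $X$ has at most two in-neighbours in $X$.

*The orientation.* By Hakimi's theorem [9], a graph in which every set $X$ spans at most $3|X|$ edges has an orientation with out-degrees at most 3. Choose one minimising $\sum_v\max(0,d^-(v)-k-2)$.

Suppose $d^-(v)>k+2$, so that $d^+(v)\le2$. The set of vertices with a directed path to $v$ contains all in-neighbours of its members. Hence it contains a vertex $u$ with $d^-(u)\le2$. Reversing a path from $u$ to $v$ keeps the out-degrees at most 3 and decreases the sum, a contradiction.

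*The order.* Let $V=V(G)$. Call $R\subseteq V$ *good* if every nonempty $X\subseteq R$ contains a vertex with at most $k$ in-neighbours in $X\cup(V\setminus R)$. The set $V$ is good. We claim that every nonempty good set $R$ contains a vertex $v$ such that $v$ has at most 3 in-neighbours in $R$ and $R\setminus\{v\}$ is good.

By goodness, we can list $R$ greedily as $r_1,r_2,\dots$ so that each $r_j$ has at most $k$ in-neighbours in $V\setminus\{r_1,\dots,r_{j-1}\}$. Let $v$ be the last vertex in this list with at most 3 in-neighbours in $R$.

Suppose $R\setminus\{v\}$ is not good. Then there is a nonempty $X\subseteq R\setminus\{v\}$ in which every vertex has at least $k+1$ in-neighbours in $X\cup\{v\}\cup(V\setminus R)$. The first vertex of $X$ in the list must come after $v$, since otherwise it would violate the defining property of the list. So all of $X$ comes after $v$.

Each $x\in X$ therefore has at least 4 in-neighbours in $R$, hence at most $k-2$ in $V\setminus R$, and hence at least 3 in $X\cup\{v\}$. Thus $X\cup\{v\}$ spans at least $3|X\cup\{v\}|-3$ edges. This contradicts sparseness and proves the claim.

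Starting from $R=V$, remove such vertices one at a time, and order $V$ by time of removal. When $v$ is removed from $R$, it has at most 3 in-neighbours in $R$. Goodness of $R$, applied to $X=\{v\}$, shows that it has at most $k$ in-neighbours outside $R$. ∎

## 3. Proof of Theorem 1

Apply Lemma 5 with $k=3$. Split each vertex into three nodes, carrying its out-arcs, its forward in-arcs and its backward in-arcs. This gives a bipartite graph of maximum degree at most 3. By König's theorem, we can give each arc a **type** in $\{0,1,2\}$ so that arcs at the same node have different types.

Write $j$ for the label $z^j$. Define a *reference labelling* by the following pairs (tail label, head label).

| | type 0 | type 1 | type 2 |
|---|---|---|---|
| forward | $(0,7)$ | $(1,6)$ | $(2,3)$ |
| backward | $(0,8)$ | $(1,5)$ | $(2,4)$ |

The labels at each vertex $v$ are distinct, and we let $S_v$ be the set of them. For $s\in\{5,6,7,8\}$, let $E_s$ be the set of arcs whose reference labels sum to $s$. Each $E_s$ is acyclic, since its arcs are all forward or all backward.

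Put $g_e=1$ and $f(e)=s+1$ for $e\in E_s$. A labelling has nonzero value exactly when every edge has the same label sum as in the reference labelling. Its value is then its sign. We show that all such labellings have the same sign.

Fix one. Let $n_j$ be the total number of occurrences of label $j$, which does not depend on the labelling.

1. Every sum is at least 5, so each edge has at most one label in $\{0,1,2\}$. Since $n_0+n_1+n_2=|E(G)|$, each edge has exactly one.
2. Label 8 can occur only on $E_8$, and $n_8=|E_8|$. So every edge of $E_8$ has labels $\{0,8\}$. Likewise, label 3 can occur only on $E_5$, and $n_3=|E_5|$. So every edge of $E_5$ has labels $\{2,3\}$.
3. Label 7 can now occur only on $E_7$, paired with 0. Label 4 can occur only on $E_6$, paired with 2.
4. Since $n_0=n_8+n_7$ and $n_2=n_3+n_4$, this uses up all labels 0 and 2. The remaining edges of $E_7$ have labels $\{1,6\}$, and the remaining edges of $E_6$ have labels $\{1,5\}$.

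Thus each label in $\{3,\dots,8\}$ stays in its original class $E_s$. Directing every edge towards its larger label therefore preserves the in-degrees within each $E_s$. By (O), it gives the original orientation.

So a changed arc switches between $(0,7)$ and $(1,6)$, or between $(1,5)$ and $(2,4)$. In particular, it changes at both ends. Head labels move by the transpositions $(6\,7)$ and $(4\,5)$. The tail labels at a vertex lie in $\{0,1,2\}$ and each moves by at most 1, so they undergo at most one transposition. By (S), the labelling has the reference sign.

By Lemma 4, $G$ is $f$-AT. We have $f=9$ on $F=E_8$ and $f\le8$ elsewhere. Since $E_8$ is acyclic, with all in-degrees and out-degrees at most 1, it is a linear forest. ∎

## 4. Labels with three poles

For Theorem 2 we use rational functions as labels.

**Lemma 6.** Let $G$ be oriented. Suppose each vertex $v$ has integers $t_0(v),t_1(v),t_2(v)\ge2$ with sum $K-3$. Suppose each arc entering $v$ has a type $i\in\{0,1,2\}$ and a **level** $p\in\{1,\dots,t_i(v)\}$. Call the arc **low** if $p=1$ and **top** if $p=t_i(v)$. Assume:

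- **(C0)** Arcs with the same tail have different types. Arcs with the same head have different pairs (type, level).
- **(C1)** No directed cycle consists of low arcs of a single type.
- **(C2)** No directed cycle consists of non-low arcs.
- **(C3)** There is a linear order $\prec$ on the vertices such that $v\prec w$ whenever $uv$ is a top arc of type 0 and $uw$ is a top arc of type 1 or 2 with the same tail $u$.

Then $G$ is $f$-AT for the constant function $f=K$.

*Proof.* Fix distinct nonzero reals $\lambda_0,\lambda_1,\lambda_2$. Write
$$\langle i,p\rangle=(z-\lambda_i)^{-p-1},$$
expanded as a power series at 0, and call this a label of type $i$ and level $p$. In the reference labelling, an arc of type $i$ and level $p$ has label $\langle i,0\rangle$ at its tail and $\langle i,p\rangle$ at its head. By (C0) the labels at each vertex are distinct, and they define the sets $S_v$.

For such an arc $e$, with head $v$, put
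$$s_i(e)=p,\qquad s_j(e)=t_j(v)\quad(j\ne i),\qquad g_e=\prod_{j=0}^2(z-\lambda_j)^{s_j(e)+1}.$$
Since $\deg g_e\le K$, for any labels $a,b$ the polynomial part of $g_eab$ has degree at most $K-2$. Hence **the weight of $e$ is zero unless $g_eab$ has a pole**.

In the reference labelling, $g_eab$ has exactly one pole, a simple pole at $\lambda_i$ with some residue $\rho\ne0$. The weight is then $-\rho\lambda_i^{-K}\ne0$, so the reference value is nonzero. By Lemma 4, it suffices to show that every labelling of nonzero value has the reference value. Fix such a labelling.

**Step 1: directions are preserved, and low arcs keep their labels.** Give a label cost 0 at level 0, cost 2 at level 1, and cost 3 at every higher level. The total cost is the same in all labellings.

For a low arc of type $i$, the polynomial $g_e$ vanishes to order 2 at $\lambda_i$ and to order at least 3 at the other two points. To create a pole, the two labels must cost at least 2 in total. Equality holds only for the pair $\langle i,0\rangle,\langle i,1\rangle$.

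For a non-low arc, $g_e$ vanishes to order at least 3 at all three points. Its labels must cost at least 3. Equality holds only if one has level 0 and the other has level at least 2.

The reference labelling attains all these bounds, so ours does too. Direct every edge towards its label of positive level. This preserves the in-degrees among the low arcs of each type, and among the non-low arcs. By (C1), (C2) and (O), it gives the original orientation. In particular, low arcs keep both labels.

**Step 2: only top arcs change.** Let a non-low arc $e$ entering $v$ receive tail label $\langle j',0\rangle$ and head label $\langle j,q\rangle$. A pole requires
$$q\ge s_j(e),\quad\text{with strict inequality if }j'\ne j. \tag{1}$$

If $e$ is top, then $s_j(e)=t_j(v)$ for every $j$. So $q=t_j(v)$ and $j'=j$. The top arcs entering $v$ therefore use up all the labels of the form $\langle j,t_j(v)\rangle$ in $S_v$.

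Every other non-low arc entering $v$ thus has $q<t_j(v)$. By (1), its head label keeps its type and does not drop in level. These head labels are permuted among themselves, so none of them changes. Equality then holds in (1), so the tail labels of these arcs do not change either.

Thus every changed arc is top, and both of its labels change to the same new type.

**Step 3: no label of type 0 moves.** Otherwise, let $w$ be the $\prec$-first vertex whose label $\langle0,t_0(w)\rangle$ has moved. It now lies on a top arc $uw$ of original type 1 or 2. That arc has taken the tail label $\langle0,0\rangle$ from an arc $uv$ of type 0.

Since $uv$ has changed, it is top, and the label $\langle0,t_0(v)\rangle$ has moved at $v$. But $v\prec w$ by (C3), a contradiction.

**Step 4: the value is unchanged.** Every changed arc switches between types 1 and 2 at both ends. So (S) applies, and the sign is unchanged.

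The changed arcs come in pairs with a common head. The two arcs of a pair are top, so they have the same polynomial $g_e$. They exchange their pairs of labels, and hence their weights. So the product of the weights is unchanged. ∎

## 5. Proof of Theorem 2

### Common set-up

Apply Lemma 5, with $k=K-5$ for part (a) and $k=4$ for part (b). Add **dummy** arcs, each with its own new tail, until every vertex of $G$ has in-degree exactly $k+2$. Dummy arcs count as neither forward nor backward. They are deleted before Lemma 6 is applied, without changing any levels or any $t_i(v)$.

List the arcs entering $v$ as $e_1(v),\dots,e_{k+2}(v)$, with the backward arcs first, then the dummies, then the forward arcs. By Lemma 5,
$$e_1,e_2\text{ are not forward},\qquad e_j\text{ is not backward for }j\ge4. \tag{2}$$

Arcs with the same tail will always have different types. So the directed cycles of any one type are vertex-disjoint, and at most one arc of that type entering $v$ lies on such a cycle. This makes the following choice possible.

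> **Low rule.** Given two arcs of the same type entering $v$, not both backward, declare one of them low. Take the backward one if there is one. Otherwise take one that lies on no directed cycle of its type.

Suppose that all low arcs are chosen by this rule and that every backward arc becomes low. Then (C1) holds, because every directed cycle contains a forward arc. Also (C2) holds, because all non-low arcs of $G$ are forward.

### Part (b)

At each vertex, group the in-arcs as $\{e_1,e_2,e_3\}$ and $\{e_4,e_5,e_6\}$. Form the bipartite graph in which each arc joins its tail to its group. König's theorem assigns types so that arcs with the same tail, or in the same group, have different types.

Each vertex now has two in-arcs of each type. Choose one by the low rule and give the other level 2. Put $(t_0,t_1,t_2)=(3,2,2)$ at every vertex. No arc of type 0 is top, so (C3) is vacuous. Lemma 6 applies with $K=10$. ∎

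### Part (a)

Here $k+2=K-3\ge8$. Call $e_3(v),\dots,e_8(v)$ the six **main** arcs of $v$. Define a graph $\Gamma$ on $V(G)$ by joining two vertices if they have main arcs with a common tail.

**Step 1: the arcs of type 0.** At each vertex form the groups
$$\{e_1,e_2,e_3\},\qquad\{e_4,e_5,e_6\},\qquad\{e_7,e_8\},$$
and put each remaining in-arc in a group by itself. Form the bipartite graph of tails and groups, as before.

In each component of $\Gamma$ with at least three vertices, choose three vertices. Join their three groups $\{e_7,e_8\}$ to one new node on the tail side. The bipartite graph still has maximum degree at most 3, so it has a proper edge-colouring with colours $0,1,2$.

Give type 0 to the arcs of colour 0, and call all other arcs **free**. Each tail has at most one arc of type 0 and at most two free arcs.

Call $v$ **rich** if $e_7(v)$ and $e_8(v)$ are both free, and **poor** otherwise. Among $e_1,\dots,e_8$, a rich vertex has six free arcs and a poor vertex has five. Each added node has an edge of colour 0, so
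$$\text{every component of }\Gamma\text{ with at least three vertices contains a rich vertex.} \tag{3}$$

**Step 2: the top arcs of type 0.** We choose an arc $T(v)$ of type 0 entering each vertex $v$, and write $x(v)$ for its tail.

If $v$ is rich, it has two arcs of type 0 among $e_1,\dots,e_8$. Apply the low rule to them, and let $T(v)$ be the one that is not low.

If $v$ is poor, it has three such arcs. The two among $e_4,\dots,e_8$ are its **candidates**. We will choose a candidate as $T(v)$ and then apply the low rule to the other two arcs. In both cases, a backward arc of type 0 becomes low.

Write $v\Rightarrow w$ if $x(v)$ is the tail of a free main arc of $w$. Call $v$ an **exit** if $v$ is rich or if $x(v)$ is the tail of at most one free main arc.

*Claim.* The candidates can be chosen so that every vertex has a $\Rightarrow$-path, possibly of length zero, to an exit.

Treat the poor vertices one at a time. Let $U\ne\varnothing$ be the set of those not yet treated, and assume that every vertex outside $U$ already has such a path. Suppose some $v\in U$ has a candidate whose tail sends at most one free main arc into $U$. Choose that candidate. Then either $v$ is an exit or $v\Rightarrow w$ for some $w\notin U$, and we continue.

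Otherwise, the $2|U|$ candidates at vertices of $U$ have distinct tails, each sending two free main arcs into $U$. Together with the candidates themselves, this gives $6|U|$ main arcs entering $U$. These are all the main arcs entering $U$, and they are also all the arcs leaving those tails. So $U$ is a union of components of $\Gamma$. Each of those tails has three distinct out-neighbours, so each of these components has at least three vertices. But $U$ contains no rich vertex, contrary to (3). This proves the claim.

**Step 3: the order $\prec$.** We show that every nonempty $U\subseteq V(G)$ contains a vertex $w$ such that either

- $w$ receives at most one free main arc from $x(U)$, or
- $w$ is rich and receives at most two.

The set $x(U)$ sends at most $2|U|$ free main arcs in total. If there were no such $w$, then $U$ would contain no rich vertex, and every vertex of $x(U)$ would send two free main arcs into $U$. Then $U$ would contain no exit and no $\Rightarrow$-path could leave $U$, contrary to the claim.

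Starting from $U=V(G)$, remove such vertices one at a time, and let $\prec$ be the order of removal. As $w$ is removed from the current set $U$, mark as **forbidden** its free main arcs with tails in $x(U)$. At every vertex, rich or poor, at least four of the free arcs among $e_1,\dots,e_8$ are not forbidden.

**Step 4: types 1 and 2.** Each vertex has at most two backward free in-arcs, since they lie in $\{e_1,e_2,e_3\}$. So we can select four free arcs among $e_1,\dots,e_8$ that include every backward free arc and no forward forbidden arc. Divide these four into two pairs, with all the backward arcs in the same pair. Put every other free arc in a group by itself.

The bipartite graph formed by the free arcs, joining tails to these groups, has maximum degree at most 2. By König's theorem, we can give the free arcs types 1 and 2 so that arcs with the same tail, or in the same pair, have different types.

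Each vertex now has two selected arcs of type 1 and two of type 2. For each of these types, apply the low rule and declare the other selected arc top. Declare $T(v)$ top as well. Every backward arc is now low.

Let $t_i(v)$ be the number of arcs of type $i$ entering $v$, including dummies. These numbers are at least 2 and sum to $K-3$. Give the low arc of type $i$ level 1, the top arc level $t_i(v)$, and the other arcs of that type distinct intermediate levels. Finally, delete the dummies.

Condition (C0) holds by construction, and (C1) and (C2) follow from the low rule. For (C3), let $uv$ be a top arc of type 0, so that $u=x(v)$, and let $uw$ be a top arc of type 1 or 2. The arc $uw$ is selected and forward. It is therefore a free main arc by (2), and it is not forbidden. So $v$ was removed before $w$, that is, $v\prec w$.

Lemma 6 now gives $\chi'_\ell(G)\le K$. ∎

Corollary 3 follows from Theorem 1 for $\Delta=8$, from Theorem 2(b) for $\Delta=9$, and from Theorem 2(a) for $\Delta\ge10$, together with the trivial bound $\chi'_\ell\ge\Delta$.
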